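# Arakelov Euler characteristics and Bloch's conductor without Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinburg, Pappas and Taylor proved that their formula for $|\epsilon(X)|$ as an Arakelov Euler characteristic is equivalent to Bloch's conductor formula. We give a short proof in the same generality. It uses no Riemann–Roch theorem and no arithmetic intersection theory. The ingredients are Serre duality, an induction on dimension, and three short exact sequences.

## 1. Introduction

Let $X$ be a regular scheme, projective and flat over $\mathbb Z$, of pure relative dimension $d$. Fix a Kähler metric on $X(\mathbb C)$. All metrics are smooth and invariant under complex conjugation. A projective embedding of $X$ gives a resolution by vector bundles
$$0\to N\xrightarrow{\ \delta\ }P\to\Omega^1_{X/\mathbb Z}\to0.\tag{1}$$
Choose metrics on $N$ and $P$, and let $\eta$ be the Bott–Chern class of (1) on $X(\mathbb C)$. With the notation recalled in §2, put
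$$\Omega=\bar P-\bar N+a(\eta)\in\widehat K_0(X),\qquad e_i=(-1)^i\chi_Q(\lambda^i\Omega).$$

Let $X_S$ be the union of the non-smooth fibres. Let $c=c^{X_S}_{d+1}(\Omega^1_{X/\mathbb Z})\in \mathrm{CH}_0(X_S)$ be Bloch's localized Chern class, whose definition is recalled in §4. For a zero-cycle write $\deg\sum n_v[v]=\sum n_v\log\#k(v)$, and define $B(X)$ by
$$\log B(X)=(-1)^d\deg c .$$

Let $A(X)$ and $\epsilon(X)$ be the conductor and the $\epsilon$-constant of the Hasse–Weil zeta function of $X$. Bloch's conjecture [B] is the equality $A(X)=B(X)$. As in [CPT1], the only property of these two constants needed for the theorem is the standard identity $\epsilon(X)^2=A(X)^{d+1}$, which follows from Deligne's formulae [D].

**Theorem.** *For every integer $i$,*
$$e_i+e_{d-i}=-\log B(X).\tag{2}$$
*Consequently*
$$\log|\epsilon(X)|+\sum_{i=0}^d(-1)^i\chi_Q(\lambda^i\Omega)=\frac{d+1}{2}\,\log\frac{A(X)}{B(X)}.\tag{3}$$
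*In particular, the equality $-\log|\epsilon(X)|=\sum_{i=0}^d(-1)^i\chi_Q(\lambda^i\Omega)$ holds if and only if Bloch's conjecture holds for $X$.*

### Previous work

The last assertion is the main theorem of Chinburg, Pappas and Taylor [CPT1, Theorem 1.2]. Theirs is the only proof of the general case that I know. It applies the arithmetic Riemann–Roch theorem [GS3], which rests on the Bismut–Lebeau immersion formula. It then removes the $R$-genus term and computes with arithmetic Chern roots. Finally it identifies $\hat c_{d+1}(\Omega)$ with the image of $c$, using arithmetic intersection theory on singular schemes.

Two related ideas are known.

* Soulé observed that, for tame normal crossings reduction, Serre duality and a vanishing theorem of Ray and Singer can replace arithmetic Riemann–Roch. See [CPT1, §1] and [CPT2].
* T. Saito [S, Corollary 4.9] showed, without metrics, that $c$ measures the failure of duality for the derived exterior powers of the cotangent complex. See also Flach and Morin [FM, §3].

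Bloch's conjecture itself was proved by Bloch for $d=1$, and by Kato and Saito [KS] when the reduced fibres have normal crossings. A proof in general is given in the preprint [BP] of Beraldo and Pippi. None of the results mentioned in this subsection is used below.

### What is new

The contribution is the proof. It also gives the degree-by-degree identity (2), which is not stated in [CPT1] and is a hermitian counterpart of Saito's result.

We measure the failure of duality by a single explicit operation $\Delta_i$ on Grothendieck groups. Serre duality expresses $\chi_Q(\Delta_i\Omega)$ through $e_i+e_{d-i}$ (Lemma 1). Three exact sequences turn the same number into an alternating sum of logarithms of orders of finite groups (Lemma 3). A Pascal-type recursion evaluates that sum as $\pm\deg c$ (Lemma 2).

The idea of using duality comes from Soulé and Saito. The idea of comparing the two ends of the graph construction is as in [CPT1, §3], but here we compare only lattices. Arithmetic Chow groups, arithmetic characteristic classes and derived exterior powers do not occur, and we use only the definition of $c$. Beyond what is needed to define $\chi_Q$, the only analytic input is that the Hodge star commutes with the Laplacian.

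## 2. Definitions

Call $Y$ a *model* if it is projective and flat over $\mathbb Z$ with smooth generic fibre. We recall the definitions of [GS1, §§6–7] and [GS3, §4.1].

The group $\widehat K_0(Y)$ is generated by hermitian vector bundles $\bar E$ and by symbols $a(\theta)$, additive in $\theta$. Here $\theta$ is a sum of real $(j,j)$-forms on $Y(\mathbb C)$ on which conjugation acts by $(-1)^j$, taken modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$. Each exact sequence $\mathcal E:0\to E'\to E\to E''\to0$ with metrics gives a relation
$$\bar E''=\bar E-\bar E'+a(\widetilde{\operatorname{ch}}\,\mathcal E).\tag{4}$$

The following operations commute with pull-back.

* **Product.** On bundles it is the tensor product. Further, $\bar E\,a(\theta)=a(\operatorname{ch}(\bar E)\theta)$ and $a(\theta)a(\theta')=a(dd^c\theta\wedge\theta')$.
* **Exterior powers.** One has $\lambda^i\bar E=\wedge^i\bar E$ and $\lambda^i(x+y)=\sum_j\lambda^j(x)\lambda^{i-j}(y)$. For $i>0$, $\lambda^ia(\theta)=a(\theta_i)$, where $\theta_i$ is a universal expression in the components of $\theta$ and $dd^c\theta$. We set $\lambda^i=0$ for $i<0$.
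* **Dual.** The additive map $x\mapsto x^\vee$ dualizes bundles. It multiplies $a(\theta)$ by $(-1)^{j+1}$ if $\theta$ has type $(j,j)$.
* **Determinant.** This homomorphism to the group of hermitian line bundles sends $\bar E$ to $\wedge^{\rm top}\bar E$. It sends $a(\theta)$ to $\mathcal O$ with $\|1\|^2=\exp(-\theta^{(0,0)})$.

Although [GS1] treats regular $Y$, these formulas respect (4) on every model, because each sequence $\mathcal E$ is pulled back from a regular model. To see this, embed $Y$ in $\mathbb P^m$ so that $E(1)$ is globally generated. The quotients $\mathcal O^k\to E(1)\to E''(1)$ embed $Y$ in the product of $\mathbb P^m$ with a flag scheme over $\mathbb Z$. The sequence extends to this product, and the metrics extend by a partition of unity.

For a model $Y$ with $Y_{\mathbb Q}=X_{\mathbb Q}$, the homomorphism $\chi_Q:\widehat K_0(Y)\to\mathbb R$ is defined by
$$\chi_Q(\bar E)=\widehat{\deg}\,\bigl(\det R\Gamma(Y,E),\ \text{Quillen metric}\bigr),\qquad
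\chi_Q(a(\theta))=\frac12\int_{X(\mathbb C)}\theta\operatorname{Td}(\bar T),$$
where $\bar T$ is the tangent bundle. That it respects (4) is the anomaly formula [BGS], which concerns only $X(\mathbb C)$.

Finally, let $F$ be a coherent sheaf on a projective $\mathbb Z$-scheme whose cohomology groups are finite. Put
$$\ell(F)=\sum_q(-1)^q\log\#H^q(F).$$
This is the Arakelov degree of $\det R\Gamma(F)$, metrized by its canonical trivialization over $\mathbb Q$. We extend $\ell$ additively.

## 3. The duality defect

Let $x$ be a class of constant rank $n$, either in $\widehat K_0$ or in the ordinary Grothendieck ring $K_0$ of vector bundles. For $i\in\mathbb Z$ define
$$\Delta_i(x)=\lambda^i(x)-\det(x)\cdot\lambda^{n-i}(x)^\vee .$$
This operation commutes with pull-back and with forgetting metrics.

For a vector bundle $E$ of rank $n$, the isomorphism $\wedge^iE\cong\det E\otimes(\wedge^{n-i}E)^\vee$ is an isometry for any metric on $E$. Hence
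$$\Delta_i(E)=0\quad\text{and}\quad\Delta_i(\bar E)=0.\tag{5}$$
For a line bundle $L$, with or without metric, substituting $\lambda^j(z+L)=\lambda^jz+L\lambda^{j-1}z$ into the definition gives
$$\Delta_i(z+L)=\Delta_i(z)+L\,\Delta_{i-1}(z).\tag{6}$$

**Lemma 1.** $\ \chi_Q(\Delta_i\Omega)=(-1)^i(e_i+e_{d-i})$.

*Proof.* The line bundle $\bar\omega=\det\Omega$ is the relative dualizing sheaf $\det P\otimes(\det N)^{-1}$, with the metric of $\wedge^d\bar T^\vee$. It suffices to apply the following form of Serre duality to $x=\lambda^{d-i}\Omega$:
$$\chi_Q(\bar\omega\,x^\vee)=(-1)^{d+1}\chi_Q(x)\qquad(x\in\widehat K_0(X)).\tag{7}$$
We check (7) on generators.

For $x=\bar E$, the duality $R\Gamma(\omega\otimes E^\vee)\cong R\mathrm{Hom}(R\Gamma(E),\mathbb Z)[-d]$ gives
$$\det R\Gamma(\omega\otimes E^\vee)\cong(\det R\Gamma(E))^{(-1)^{d+1}}.$$
This is an isometry for the Quillen metrics [GS2, §1], for the following reason. With the Gillet–Soulé normalizations, the Hodge star is an antilinear isometry $A^{0,q}(E)\to A^{0,d-q}(\omega\otimes E^\vee)$. It commutes with the Laplacians and induces Serre duality on harmonic forms. So the $L^2$ metrics are dual, and the spectral zeta function $\zeta_q$ is replaced by $\zeta_{d-q}$. Since $\sum(-1)^q\zeta_q=0$, the analytic torsion $\sum(-1)^qq\,\zeta_q'(0)$ is multiplied by $(-1)^{d+1}$.

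For $x=a(\theta)$ with $\theta$ of type $(j,j)$, use $\operatorname{ch}(\bar\omega)\operatorname{Td}(\bar T)=\operatorname{Td}(\bar T^\vee)$. Only the $(d-j,d-j)$-part of this form contributes to the integral. The resulting sign is $(-1)^{j+1}(-1)^{d-j}=(-1)^{d+1}$. ∎

The next lemma is purely algebraic, and its proof is in the style of the numerical intersection theory of Snapper and Kleiman. Chern classes are the ordinary ones [F, Chapter 3]. For a coherent sheaf $F$ with support of dimension at most $k$, let $[F]_k$ be its $k$-dimensional cycle.

**Lemma 2.** *Let $V$ be projective over $\mathbb Z/M$, where $M\ge1$. Let $y\in K_0(V)$ have constant rank $n\ge-1$, and let $F$ be a coherent sheaf on $V$ with $\dim F\le n+1$. Then for all $i\in\mathbb Z$,*
$$\ell\bigl(\Delta_i(y)\cdot F\bigr)=(-1)^{n+1-i}\deg\bigl(c_{n+1}(y)\cap[F]_{n+1}\bigr).$$

*Proof.* We use induction on $m=\dim F$, for all $V,y,n,i$ at once. Both sides are additive in $F$. By dévissage we may assume that $V$ is integral of dimension $m$ and $F=\mathcal O_V$.

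If $m=0$, then $V$ is a point and $y=n$. For $n\ge0$ both sides vanish. For $n=-1$, the formula $\lambda^j(-1)=(-1)^j$ for $j\ge0$ gives $\Delta_i(-1)=(-1)^i$ for all $i$, as required.

Let $m\ge1$, so that $n\ge0$. By induction, both sides vanish on sheaves of dimension less than $m$.

*Reduction to line bundles.* Write $y=E_1-E_2$ and choose complete flags in $E_1$ and $E_2$ at the generic point. Let $\rho:V'\to V$ be the closure of the resulting point in the product of the two flag bundles. Then $\rho$ is projective and birational. So $\rho_*[V']=[V]$, and $[R\rho_*\mathcal O_{V'}]-[\mathcal O_V]$ is a combination of sheaves of dimension less than $m$. By the projection formulas, neither side changes when $V$ is replaced by $V'$. Thus we may assume that $y$ is an integral combination of line bundles.

*Reduction to one move.* Any line bundle on $V$ has the form $L=\mathcal O(D_1-D_2)$ with $D_1,D_2$ effective Cartier divisors, and then
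$$L-1=(\mathcal O(D_1)-\mathcal O)-(L(D_2)-L).$$
So $y$ is obtained from the trivial class $n$ by finitely many moves
$$z+L\ \longleftrightarrow\ z+L(D),$$
where $z$ has rank $n-1$, $L$ is a line bundle and $D$ is an effective Cartier divisor. For the trivial class both sides vanish, by (5). It remains to show that a move changes both sides equally.

*The move.* By (6) and the Whitney formula,
$$\begin{aligned}
\Delta_i(z+L(D))-\Delta_i(z+L)&=\Delta_{i-1}(z)\,\bigl(L(D)-L\bigr),\\
c_{n+1}(z+L(D))-c_{n+1}(z+L)&=c_n(z)\,c_1(\mathcal O(D)).
\end{aligned}$$
So the left side changes by $\ell(\Delta_{i-1}(z)\cdot L(D)|_D)$, and the right side changes by $(-1)^{n+1-i}\deg(c_n(z)\cap[\mathcal O_D]_n)$. These agree by the induction hypothesis for the sheaf $L(D)|_D$. ∎

## 4. The graph construction

We recall the definition of $c$ from [B, §1], in the form used in [CPT1, §3]. Let $r=\operatorname{rk}N$, and let $t$ be the section of $\mathcal O_{\mathbb P^1}(1)$ with divisor $\infty$. The map
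$$(t,\delta):N\to N(1)\oplus P$$
of bundles on $X\times\mathbb P^1$ is a subbundle outside $X_S\times\{\infty\}$. There it defines a section of the Grassmannian $\mathrm{Gr}_r(N(1)\oplus P)$. Let $W$ be the reduced closure of this section, and let $K$ be the tautological subbundle on $W$.

The projection $W\to X\times\mathbb P^1$ is an isomorphism outside $X_S\times\{\infty\}$, and there $K=N$. In particular $W$ is a model with $W(\mathbb C)=X(\mathbb C)\times\mathbb P^1(\mathbb C)$. Its fibres $W_0=X$ and $W_\infty$ over $0$ and $\infty$ are Cartier divisors, each with ideal sheaf isomorphic to $\mathcal O(-1)$.

Let $\widetilde X\subset W_\infty$ be the reduced closure of $(X-X_S)\times\{\infty\}$. It is a model with generic fibre $X_{\mathbb Q}$. Put
$$I=\ker(\mathcal O_{W_\infty}\to\mathcal O_{\widetilde X}).$$
This sheaf is supported over $X_S$, so it is killed by a positive integer. It has dimension at most $d+1$, and $[I]_{d+1}=[W_\infty]-[\widetilde X]$. By definition, $c$ is the push-forward to $X_S$ of $c_{d+1}(P-K)$ applied to this cycle. Hence
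$$\deg c=\deg\bigl(c_{d+1}(P-K)\cap[I]_{d+1}\bigr).\tag{8}$$

Let $\mathrm{pr}:W(\mathbb C)\to X(\mathbb C)$ be the projection. Call an element of $\widehat K_0(W)$ *constant* if it is an integral combination of classes $a(\mathrm{pr}^*\theta)$ and of bundles $\bar E$ with $\bar E_{\mathbb C}\cong\mathrm{pr}^*\bar E_0$ for some hermitian holomorphic bundle $\bar E_0$ on $X(\mathbb C)$. The four operations of §2 preserve constant elements, so $\Delta_i$ does too.

**Lemma 3.** *If $x\in\widehat K_0(W)$ is constant, then*
$$\chi_Q(x|_{W_0})=\chi_Q(x|_{\widetilde X})+\ell(x\cdot I),$$
*where $x$ acts on $I$ through its image in $K_0(W)$.*

*Proof.* For $x=a(\mathrm{pr}^*\theta)$, the two values of $\chi_Q$ are the same integral and the last term is zero.

For $x=\bar E$, consider the exact sequences
$$\begin{gathered}
0\to E(-1)\to E\to E|_{W_0}\to0,\\
0\to E(-1)\to E\to E|_{W_\infty}\to0,\\
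0\to E\otimes I\to E|_{W_\infty}\to E|_{\widetilde X}\to0 .
\end{gathered}$$
Since $R\Gamma(\mathbb P^1,\mathcal O(-1))=0$, the Künneth formula over $\mathbb C$ shows that $E(-1)$ has finite cohomology groups.

For $Y=W,\ W_0,\ W_\infty,\ \widetilde X$, pull-back identifies $H^*(Y,E)\otimes\mathbb C$ with $H^*(X(\mathbb C),E_0)$, compatibly with restriction. Give each of the four lines $\det R\Gamma(Y,E)$ the Quillen metric of $\bar E_0$, and let $h(Y)$ be its Arakelov degree. The determinant of cohomology is multiplicative in exact sequences, so
$$h(W_0)=h(W)-\ell(E(-1))=h(W_\infty)=h(\widetilde X)+\ell(E\otimes I).$$
This is the assertion. ∎

## 5. Proof of the theorem

Give $K_{\mathbb C}=\mathrm{pr}^*N_{\mathbb C}$ the metric of $\bar N$, and put
$$\xi=\bar P-\bar K+a(\mathrm{pr}^*\eta)\in\widehat K_0(W).$$
This class is constant of rank $d$, and $\xi|_{W_0}=\Omega$.

On $\widetilde X$ the map $K\to N(1)$ vanishes, because it does so on a dense open subset and $\widetilde X$ is reduced. So on $\widetilde X$ the bundle $K$ is a subbundle of $P$, with a quotient bundle $G$ of rank $d$. Over $\mathbb C$, the sequence $0\to K\to P\to G\to0$ is (1). Give $G$ the metric of $\Omega^1_{X(\mathbb C)}$. Then (4) says that $\xi|_{\widetilde X}=\bar G$, and (5) gives $\Delta_i(\xi)|_{\widetilde X}=0$.

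Apply Lemma 3 to $\Delta_i(\xi)$, and then Lemma 2 and (8):
$$\chi_Q(\Delta_i\Omega)=\ell\bigl(\Delta_i(P-K)\cdot I\bigr)=(-1)^{d+1-i}\deg c.\tag{9}$$
By Lemma 1, this says $e_i+e_{d-i}=(-1)^{d+1}\deg c=-\log B(X)$, which is (2).

Summing over $0\le i\le d$ gives $\sum_{i=0}^d e_i=-\frac{d+1}2\log B(X)$. Adding $\log|\epsilon(X)|=\frac{d+1}2\log A(X)$ gives (3). The right side of (3) vanishes exactly when $A(X)=B(X)$. ∎

## 6. Complement: tame reduction

The same recursion gives a short proof of the second result of Chinburg, Pappas and Taylor [CPT1, Theorem 1.3]. This section is not needed for the theorem above.

**Proposition.** *Suppose that each fibre $X_p$ is a strict normal crossings divisor with multiplicities prime to $p$. Then $A(X)=B(X)$.*

Write $\chi$ for the geometric $l$-adic Euler characteristic with compact supports. We use two standard facts, which [CPT1] also uses.

* Under the hypothesis the cohomology is tamely ramified [N], so that $A(X)=\prod_pp^{\chi(X_{\mathbb Q})-\chi(X_p)}$.
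* (Logarithmic Gauss–Bonnet.) If $T$ is smooth and projective of dimension $d$ over $\mathbb F_p$ and $D\subset T$ is a strict normal crossings divisor, then $\deg c_d(\Omega^1_T(\log D))=(-1)^d\chi(T-D)\log p$.

*Proof.* Let $T_1,\dots,T_s$ be the reduced components of $X_S$. Let $M$ be the product of the primes of bad reduction, so that $X_S=\operatorname{div}M$. Let $\Omega_{\log}$ be the sheaf of differentials of $X/\mathbb Z$ with logarithmic poles along $\sum T_j$.

Étale locally near $X_p$, the scheme $X$ is the hypersurface $t_0^{m_0}\cdots t_b^{m_b}=p$ in $\mathbb A^{d+1}_{\mathbb Z}$. There $\Omega_{\log}$ has generators $d\log t_k$ for $k\le b$ and $dt_k$ for $k>b$. The only relation is $p\sigma=0$, where $\sigma=d\log M=\sum m_k\,d\log t_k$. As the $m_k$ are units, we obtain exact sequences
$$0\to\Omega^1_{X/\mathbb Z}\to\Omega_{\log}\to\bigoplus_j\mathcal O_{T_j}\to0,\qquad 0\to\mathcal O_{X_S}\xrightarrow{\sigma}\Omega_{\log}\to H\to0,$$
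with $H$ locally free of rank $d$ and $H|_{T_j}\cong\Omega^1_{T_j}(\log\sum_{k\ne j}T_k)$.

For a vertical effective divisor $D$, put $u_D=1-\overline{\mathcal O(-D)}$, using the trivial metric. Since $X$ is regular, (4) extends to hermitian coherent sheaves [GS3, 2.5]. Giving $H$ the metric of $\Omega^1_{X(\mathbb C)}$, we therefore have $\Omega=x_s$, where
$$x_j=\bar H+u_{X_S}-u_{T_1}-\dots-u_{T_j}.$$

Put $\beta(x)=\chi_Q(\Delta_{d+1}x)$ for $x$ of rank $d$. The sequences $0\to E(-D)\to E\to E|_D\to0$ and the identity $u_Da(\theta)=0$ show that $\chi_Q(u_Dw)=\ell(w\cdot\mathcal O_D)$ for all $w\in\widehat K_0(X)$. So (6) with $z=x-1$, followed by Lemma 2, gives
$$\beta(x)-\beta(x-u_D)=\deg\bigl(c_d(x)\cap[D]\bigr).\tag{10}$$

We have $\beta(\bar H)=0$ by (5), and $u_{X_S}$ has image zero in $K_0(X)$. By (10) and the invariance of Chern numbers under specialization,
$$\beta(x_0)=\deg(c_d(H)\cap[X_S])=(-1)^d\chi(X_{\mathbb Q})\log M.$$
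The residue sequences on $T_j$ give $x_{j-1}|_{T_j}=\Omega^1_{T_j}(\log\sum_{k>j}T_k)$ in $K_0(T_j)$. If $T_j$ lies over $p$, then (10) and Gauss–Bonnet give
$$\beta(x_{j-1})-\beta(x_j)=(-1)^d\,\chi\Bigl(T_j-\bigcup_{k>j}T_k\Bigr)\log p .$$
These locally closed sets partition $X_S$, and $\beta(x_s)=\deg c$ by (9). Hence
$$\log B(X)=\sum_p\bigl(\chi(X_{\mathbb Q})-\chi(X_p)\bigr)\log p=\log A(X).\qquad∎$$
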